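# Exact String Vacua with a Z′ Universal on Two Generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cleaver, Faraggi, Nanopoulos and ter Veldhuis studied a $Z'$ of stringy origin with opposite charges on the two light generations. They suggested that free fermionic models might instead yield one with equal charges on two generations. We construct two such vacua and prove them flat to all orders in the perturbative superpotential. The first lies in a new three generation model. Its $Z'$ is unbroken, and its massless Standard Model charged spectrum is exactly that of the MSSM. The second lies in the FNY model. There the $Z'$ is universal on the two light generations and distinguishes the generation with the cubic top coupling, as proposed. Its mass is a free parameter of the flat direction. One extra $\mathbf 5+\overline{\mathbf 5}$ becomes heavy together with it, leaving exactly the MSSM.

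## 1 Introduction

A string vacuum that reproduces the Standard Model also fixes the charges of any other gauge boson that it leaves light. The free fermionic models [2] are well suited to extracting these charges, because their supersymmetric vacua can be controlled to all orders. The FNY model [3] has exact flat directions on which the only massless Standard Model charged states are those of the MSSM [4–6].

Ref. [1] examined a direction of this model that leaves an extra $U(1)$ unbroken. The three generations have charges in the pattern $(0,+,-)$, and kaon mixing then requires $M_{Z'}>30$ TeV. The authors proposed looking for a $Z'$ that couples equally to the two light generations and differently to the heavy one. They did not exhibit a vacuum with this property.

The closest example known to us is that of ref. [10]. There two quark generations have equal charges, but the three lepton generations all differ, and many exotic states stay light. The later string derived $Z'$ models [11] are family universal.

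We obtain two results.

**(I)** A new free fermionic model has an exact flat direction with exactly the MSSM charged spectrum and an unbroken $Z'$ under which two complete generations have equal charges.

**(II)** The FNY model has exact flat directions, labelled by a small $\lambda\ge0$, with a $Z'$ of the proposed type and $M_{Z'}^2\propto\lambda$. For $\lambda>0$ the massless charged spectrum is exactly that of the MSSM. At $\lambda=0$ it contains one additional $\mathbf 5+\overline{\mathbf 5}$.

To our knowledge these are the first exact vacua of either kind. We have not combined their virtues in one vacuum: in (I) the distinguished generation is not the one with the top coupling, and in (II) the extra pair is light whenever the $Z'$ is.

## 2 Free fermionic phenomenology

Both models contain the NAHE set $\{\mathbf 1,S,b_1,b_2,b_3\}$ and pair the internal fermions as in [3]. The complex right–moving fermions generate the following charges:

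- $U_{1,2,3}$ from $\bar\eta^{1,2,3}$;
- $U_{4,5,6}$ from $\bar y^3\bar y^6$, $\bar y^1\bar\omega^6$, $\bar\omega^1\bar\omega^3$;
- $U_C$ and $U_L$, the summed charges of $\bar\psi^{1,2,3}$ and of $\bar\psi^{4,5}$;
- $U_{7,8,9}$ from $\bar\phi^{1},\bar\phi^2,\bar\phi^8$, and $U_H$, the summed charge of $\bar\phi^{5,6,7}$.

The hypercharge is $Y=U_C/3+U_L/2$. The hidden non–Abelian group is $SU(3)_H\times SU(2)_H\times SU(2)'_H$. We write
$$q_i=4U_i,\qquad k=\tfrac45(U_C-U_L).$$

Let the vacuum expectation values (VEVs) be $|\langle\varphi_m\rangle|^2=w_mv^2$, with $v^2=g_s^2M_P^2/32\pi^2$. The Abelian $D$–terms, including the Fayet–Iliopoulos term, vanish when
$$\sum_m w_m\,q_i(\varphi_m)=-\tfrac23\,{\rm Tr}\,U_i . \tag{2.1}$$
We call a direction exact if $W$ and all its first derivatives vanish to all orders in the perturbative superpotential. As usual, $v$ is taken small compared with the scale $M$ of the non–renormalizable terms.

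Each field belongs to one of three categories, according to its twisted sector or, if it is untwisted, to the oscillator $\chi^{12},\chi^{34},\chi^{56}$ that creates it. Besides gauge invariance we use only the following selection rules [13], as stated in [8].

1. The numbers of twisted fields from the three categories are equal mod 2.
2. A term of order four or higher contains at least four twisted fields.
3. A cubic term has one twisted field from each category, one untwisted field from each category, or two twisted fields and one untwisted field from a single category.

All other terms are allowed arbitrary coefficients. A term threatens flatness only if at most one of its factors lacks a VEV. That factor must be neutral under the unbroken gauge group.

Both models contain untwisted fields $\Phi_4,\Phi_4'$ and their conjugates, charged only under $U_4$. They appear in the coupling $\Phi_1(\Phi_4\bar\Phi_4'+\bar\Phi_4\Phi_4')$. Throughout we take
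$$\langle\Phi_4\rangle=\langle\Phi_4'\rangle=a\neq0,\qquad \langle\bar\Phi_4\rangle=-\langle\bar\Phi_4'\rangle=b\neq0 . \tag{2.2}$$
This makes $F_{\Phi_1}$ vanish, and $|a|^2-|b|^2$ is chosen to cancel the $U_4$ $D$–term. We then ignore $U_4$, which can only lengthen the list of terms to be checked.

We do not build on the direction used in [1], because the proof of its flatness has a gap. Ref. [7] lists the term
$$\Phi_{23}\bar\Phi_{56}H_{31}H_{38}\,(H_{23}\cdot V_{40})(H_{28}\cdot V_{35})$$
and argues that $F_{V_{35}}=0$ because $\langle H_{23}\cdot V_{40}\rangle=0$. However, the $SU(2)_H$ $D$–term forces these two doublets to be orthogonal with equal norms, so their antisymmetric product is non–zero. For the VEVs $(\alpha,-\alpha)$ and $(\alpha,\alpha)$ given there, it equals $2\alpha^2$. The correct criterion for such a cancellation appears in [8].

## 3 Z′ in a model with one Higgs pair

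### 3.1 The model

We add three vectors to the NAHE set. Fermions that are not listed have entry 0.

| | internal fermions with entry 1 | $\bar\psi^{1,\dots,5}$ | $\bar\eta^{1,2,3}$ | $\bar\phi^{1,\dots,8}$ |
|---|---|---|---|---|
| $\alpha$ | $y^2\bar y^2,\ \omega^2\bar\omega^2,\ \bar y^3\bar y^6$ | 0 0 0 1 1 | 1 0 0 | 1 1 1 1 0 0 0 0 |
| $\beta$ | $y^4\bar y^4,\ \omega^4\bar\omega^4,\ y^5\bar y^5,\ \omega^5\bar\omega^5,\ \bar y^1\bar\omega^6,\ \bar\omega^1\bar\omega^3$ | 0 0 0 0 0 | 0 1 1 | 0 0 0 0 0 0 0 0 |
| $\gamma$ | $y^4\bar y^4,\ \omega^4\bar\omega^4,\ \bar y^1\bar\omega^6$ | ½ ½ ½ −½ −½ | −½ ½ −½ | ½ 0 1 1 ½ ½ ½ 0 |

Put $B_j=b_j+S$ and $\zeta=\mathbf 1+b_1+b_2+b_3$. The $S$ projection is the supersymmetric one, so chiral scalars have total $\chi$ charge $+1$. A scalar with charge vector $Q$ in the sector $\xi$ survives the projection by $b$ if
$$e^{i\pi\,b\cdot Q}\prod\sigma=e^{i\pi\,m(b,\xi)} . \tag{3.1}$$
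Here $b\cdot Q$ is left minus right, summed over the complex fermions. The product runs over the labels $\sigma=\pm1$ of the Ising pairs that are periodic in both $b$ and $\xi$. An oscillator of a real fermion periodic in $b$ also contributes $-1$. The exponent $m$ is additive in $\xi$ and takes the values

| $b$ \ $\xi$ | $B_1$ | $B_2$ | $B_3$ | $\zeta$ | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|---|---|
| $B_j$ | 0 | 0 | 0 | 0 | 1 | 0 | 0 |
| $\zeta$ | 0 | 0 | 0 | 0 | 0 | 1 | 0 |
| $\alpha$ | 1 | 0 | 0 | 0 | 1 | 0 | −½ |
| $\beta$ | 0 | 1 | 1 | 1 | 0 | 0 | ½ |
| $\gamma$ | 0 | 1 | 0 | 0 | 0 | 1 | −½ |

The new scalar products are
$$\alpha^2=-8,\quad \beta^2=-4,\quad \gamma^2=-6,\quad \alpha\cdot\beta=0,\quad \alpha\cdot\gamma=\beta\cdot\gamma=-1,$$
$$B_j\cdot\alpha=(-4,-2,-2),\quad B_j\cdot\beta=(0,-2,-2),\quad B_j\cdot\gamma=(0,-2,0),$$
together with $\zeta\cdot\alpha=\zeta\cdot\gamma=-4$ and $\zeta\cdot\beta=0$. With these, the basis and phases obey the modular invariance rules of [2].

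The vector $\beta$ removes the gauge bosons of the sector $\zeta$. It also removes the untwisted $\mathbf{10}$'s of categories 2 and 3, by the mechanism of ref. [12]. From the remaining $\mathbf{10}$'s, $\alpha$ and $\gamma$ keep one doublet pair $h,\bar h$. Each sector $B_j$ leaves one $\mathbf{16}$, and $Q_1u_1^c\bar h$ is a cubic coupling.

A massless twisted sector consists of $B_j$ plus a vector that does not shift the $j$th torus. Applying (3.1) to these sectors gives the spectrum in Table 1 of the appendix.

As an example, take $B_3+\epsilon\gamma$ with $\epsilon=\pm1$, with or without $\zeta$.

- The $B_2$ projection gives $U_5=\frac12$.
- The $B_1$ and $\alpha$ projections fix the two Ising labels, and $B_3$ fixes the charge of $\omega^1\omega^3$.
- The $\beta$ projection gives $U_6=\epsilon/2$ without $\zeta$, and $U_6=-\epsilon/2$ with it.
- The $\zeta$ projection keeps one $SU(2)_H$ doublet in the first case and two singlets in the second.
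- The $\gamma$ projection then holds automatically.

The non–zero traces are
$${\rm Tr}\,U_{1,2,3}=24,\qquad {\rm Tr}\,U_{5,6}=12 . \tag{3.2}$$
As a check, the sum of $U_i$ over the fundamental and antifundamental multiplets of each of the five non–Abelian factors equals ${\rm Tr}\,U_i/12$, for $i=1,\dots,6$. This is what Green–Schwarz universality requires.

There are no extra colour triplets. The only charged states beyond the MSSM are fractionally charged. They occur in pairs with equal $U_4=\pm\frac12$ and opposite values of all other Abelian charges.

In category 2 the members of a pair have opposite $\omega^2\bar\omega^2$ labels and equal labels for the other Ising pair. Since $\Phi_4$ contains $\bar\omega^2$ and $\langle\sigma_+\sigma_-\bar\omega^2\rangle\ne0$, each pair has a cubic coupling to $\Phi_4$ or $\bar\Phi_4$. The same holds in category 3 with $\bar y^2$ and $\Phi_4'$. Thus (2.2) makes all these states heavy, as in the FNY model.

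### 3.2 The flat direction

In the notation of Table 1 we take, in addition to (2.2),

| field | both $G_1^+$ | both $G_4^-$ | $D_1^-$ | $D_3^-$ | $N_2^c$ | $\bar\Phi_{23}$ | $\bar\Phi_6$ |
|---|---|---|---|---|---|---|---|
| $w$ | 3 each | 5 each | 2 | 2 | 4 | 8 | 8 |

The two $SU(2)_H$ doublets are orthogonal, which cancels the $SU(2)_H$ $D$–term. The weighted charges sum to $(q_1,q_2,q_3;q_5,q_6)=-(16,16,16;8,8)$, and all others vanish. Hence (2.1) holds.

The unbroken group is the Standard Model times $SU(3)_H\times SU(2)'_H$, the hidden generator $3U_7-U_H$, and
$$Z'_{\rm I}=U_1-U_2+U_3-2U_5-\tfrac15(U_C-U_L)+U_7+U_H . \tag{3.3}$$

To prove $F$–flatness, set $j=U_7+U_H$ and
$$E=-\tfrac14(q_1-q_2+q_3+k-2j).$$
Consider a monomial in the fields with VEVs. Let it have $n_1$ factors $G_1^+$, $n_4$ factors $G_4^-$, $n_D$ doublets and $n_N$ factors $N_2^c$. Its charges satisfy
$$E=n_D,\qquad \tfrac12(k-j)=n_N-n_D,\qquad j=n_1-n_4+n_D . \tag{3.4}$$
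When $D_1^-$ and $D_3^-$ occur equally often, we also have $q_1=-n_1-n_4$.

A monomial with $E=k=j=q_1=0$ therefore has no twisted factor. By rule 2, every term built from the fields with VEVs and at most one other untwisted field is cubic. The fields $\Phi_5,\Phi_5'$ and their conjugates need not be considered, since they carry $Z'_{\rm I}$ charge. The only such cubic term is the $\Phi_1$ coupling, which (2.2) takes care of.

It remains to treat the twisted multiplets $\psi$ that have no VEV and are neutral under the unbroken group. The monomial multiplying $\psi$ must have $n_D=-E(\psi)$. The full list is as follows.

- $G_2^+$ has $E=1$, so no monomial exists.
- $G_2^-$, $N_1^c$ and $N_3^c$ have $E=-1$. A single doublet cannot form an $SU(2)_H$ invariant.
- The $SU(2)_H$ doublets in $V_1$ and $V_3$ have $E=0$, so there is no doublet to contract them with.
- $G_3^+$ and $G_4^+$ have $E=0$. The monomial then has exactly one twisted factor, $G_4^-$, so the term is cubic. Gauge invariance selects $\psi=G_4^+$, and rule 3 requires the third field to be $\bar\Phi_6'$, which has no VEV.
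- The singlet of $V_2$ with $j=-2$ has $E=-2$. The monomial contains $D_1^-\cdot D_3^-$ once and has $n_1=n_4=1$. It then has $q_8+q_9=\pm4$, so the term is not gauge invariant.

The direction is therefore exact.

The same counting protects the Higgs pair. The product $h\bar h$ can multiply only untwisted fields, and rules 2 and 3 forbid such a term. The products $L_{1,2,3}\bar h$ have $E=1,2,1$, which no monomial can cancel. The massless charged spectrum is exactly that of the MSSM, and this proves (I).

## 4 Z′ in the FNY model

### 4.1 The inputs and an obstruction

The FNY model has
$${\rm Tr}\,(U_1,U_2,U_3,U_5,U_6,U_8)=(-24,-30,18,6,6,12).$$
We use the following published facts [4,5]. The VEVs (2.2) give cubic masses to all fractionally charged states. The other charged states beyond the three generations are the doublets $h_{1,2,3},\bar h_{1,2,3},H_{34},H_{41}$ and the colour triplets $H_{33},H_{40}$. With non–zero coefficients, the superpotential contains
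$$\begin{aligned}
&Q_1u_1^c\bar h_1+\bar h_2(\Phi_{12}h_1+\Phi_{23}h_3)+\bar h_3(\bar\Phi_{23}h_2+H_{38}H_{41})+H_{31}H_{34}h_2\\
&+\bar\Phi_{13}(\Phi_{12}\bar\Phi_{23}+H_{29}H_{30})+\Phi_{12}H_{36}H_{37}+\Phi_{23}H_{31}H_{38}H_{33}H_{40}.
\end{aligned}\tag{4.1}$$
As in [1], we call the $b_1$ generation heavy because it has the cubic top coupling.

The directions of refs. [1,4,6] all give VEVs to $\Phi_4,\Phi_{12},\Phi_{23},\bar\Phi_{56},H_{31},H_{38}$. This excludes the proposed $Z'$. To see why, let an unbroken generator have coefficients $x_i$ along the $U_i$.

- Neutrality of the four untwisted fields gives $x_4=0$, $x_1=-x_2=x_3$ and $x_5=-x_6$.
- Neutrality of $H_{31}H_{38}$ then gives $x_8=0$.
- An unbroken generator is traceless by (2.1), which gives $x_1=0$.

The only family dependence left is $U_5-U_6$, the pattern of ref. [1]. We therefore look for vacua in which $\langle H_{31}\rangle$ can be switched off.

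### 4.2 The flat directions

In addition to (2.2) we take

| field | $w$ | field | $w$ |
|---|---|---|---|
| $\Phi_{12}$ | $4-x-\lambda-\mu$ | $H_{29}$ | $x$ |
| $\Phi_{23}$ | $x+y+\lambda+\mu$ | $H_{30}$ | $2+x+\lambda+2\mu$ |
| $\bar\Phi_{23}$ | $y$ | $H_{38}$ | $2-\mu$ |
| $\bar\Phi_{56}$ | $1-\mu$ | $H_{31}$ | $\lambda$ |
| $\bar\Phi'_{56}$ | $1-\lambda-\mu$ | $H_{37}$ | $\mu$ |
| | | $H_{15}$ | $2(\lambda+\mu)$ |

By Table 2, the weighted charges sum to
$$(q_1,q_2,q_3;q_5,q_6;q_8;k)=(16,20,-12;-4,-4;-8;0)$$
for all $x,y,\lambda,\mu$. Hence (2.1) holds.

The slice $x=y=\mu=0$ has the field content of the known direction FD2 [5,6], and $\lambda=1$ on it gives FD1. We instead fix $0<x<4$ and take $\lambda$ small. The VEV $x$ matters because it breaks the remaining $U(1)$ that would distinguish the two light generations. It also makes individual terms of the $F$–terms non–zero, so these directions lie outside the term–by–term searches of [5,9].

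All the VEVs preserve the hidden non–Abelian group and
$$U_\chi=4(U_C-U_L)+5(U_7-U_H).$$
A threatening field must therefore be one of those in Table 2, or the conjugate of an untwisted one. Define two further gauge charges,
$$P=-2U_7-U_8,\qquad R=4U_1+P .$$
Both are non–negative on every field with a VEV. For a monomial in these fields, with $n_r$ factors $H_r$,
$$P=n_{37}+n_{38},\qquad R=4n_{\Phi_{12}}+3n_{29}+n_{30}+n_{31}+n_{15}. \tag{4.2}$$
A threatening field must then have $P\le0$ and $R\le0$. This leaves five cases.

**(a)** There is no field without a VEV, or that field has $P=R=0$. Then the term has no twisted factor and is cubic. Only the $\Phi_1$ coupling occurs.

**(b)** $H_{16}$ and $H_{18}$ have $(P,R)=(0,-1)$. Conservation of $k$ makes $H_{15}$ the only other twisted factor, so the term is cubic. For $H_{16}$ it needs $\Phi'_{56}$, which has no VEV. For $H_{18}$ no third field has the required charges.

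**(c)** $H_{20}$ and $H_{22}$ have $(P,R)=(-1,-2)$. The other twisted factors are $H_{15}$, one of $H_{30},H_{31}$, and one of $H_{37},H_{38}$. The category counts are $(2,1,1)$, which violates rule 1.

The last two cases use the monomials with $P=k=0$ and $R=4$. Put $\nu=q_1-q_2+q_3$, which vanishes on all untwisted fields. Up to untwisted factors with $R=0$, these monomials are
$$\begin{aligned}
\nu=0:&\quad \Phi_{12},\ \ H_{29}H_{30},\ \ H_{15}^2H_{30}H_{31};\\
\nu=8:&\quad H_{29}H_{31},\ \ H_{15}^2H_{31}^2;\\
\nu=-8:&\quad H_{15}^2H_{30}^2 .
\end{aligned}\tag{4.3}$$
The untwisted VEVs can only lower $q_5$, and they cannot change $q_6$ without doing so.

**(d)** $\bar\Phi_{12}$ and $\bar\Phi_{13}$ have $(P,R)=(0,-4)$ and need $\nu=0$. The monomial $H_{15}^2H_{30}H_{31}$ has $q_5=-4$ and is excluded. The other two give terms with at most two twisted fields, so only the cubic terms of (4.1) occur.

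**(e)** $H_{36}$ has $(P,R)=(-1,-4)$. It multiplies either $H_{37}$ and a monomial with $\nu=0$, or $H_{38}$ and a monomial with $\nu=8$. The two choices containing $H_{15}^2$ have total charges $q_5=-4$ and $(q_5,q_6)=(0,8)$, respectively. Both are excluded.

To all orders, the remaining $F$–term conditions are thus
$$\kappa_1\Phi_{12}\bar\Phi_{23}+\kappa_2H_{29}H_{30}=0, \tag{4.4}$$
$$H_{37}\,(\kappa_3\Phi_{12}+H_{29}H_{30}\,g_1)+H_{29}H_{31}H_{38}\,g_2=0 . \tag{4.5}$$
The $\kappa_i$ are non–zero cubic couplings. The functions $g_1=O(v/M^2)$ and $g_2=O(v^2/M^3)$ are power series in the untwisted VEVs. Every term of $W$ vanishes, by (a).

Write $\langle\bar\Phi_{23}\rangle=v\eta$ and $\langle H_{37}\rangle=\varepsilon\langle H_{31}\rangle$, so that $y=|\eta|^2$ and $\mu=\lambda|\varepsilon|^2$. Take the other VEVs in the table real and positive, and divide (4.5) by $\langle H_{31}\rangle$.

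At $\lambda=0$, eq. (4.4) is linear in $\eta$ and independent of $\varepsilon$, while eq. (4.5) is linear in $\varepsilon$. Both linear coefficients are non–zero. There is thus a solution with invertible triangular Jacobian, and $\varepsilon=O(v^3/M^3)$. The implicit function theorem continues it to all sufficiently small $\lambda>0$. These directions are exact.

### 4.3 The Z′ and the light spectrum

At $\lambda=0$ the VEVs span seven of the twelve $U(1)$ directions. The unbroken generators are $Y$, $U_\chi$, the hidden $U_9$ and $3U_7+U_H$, and
$$Z'_{\rm II}=U_1-U_2+U_3-2U_8+\tfrac19(U_C-U_L-U_7+U_H). \tag{4.6}$$
The last is orthogonal to the other four. Since $U_\chi$ is family universal, every unbroken generator has equal charges on the two light generations.

The fields $H_{31},H_{37},H_{15}$ have $Z'_{\rm II}=2,2,-1$. For $\lambda>0$ they break this generator and no other. If $g'$ is its coupling,
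$$M_{Z'}^2=12\,g'^2(\lambda+\mu)\,v^2\,\bigl(1+O(\lambda)\bigr). \tag{4.7}$$

The charge $U_\chi$ prevents the three generations from mixing with the extra doublets and triplets. The doublet $\bar h_1$ is massless for all $\lambda$. Its products with $h_2,h_3,H_{41}$ have $R=4$, which cannot be cancelled. Its product with $h_1$ has $P=R=0$ and is forbidden by rules 2 and 3.

At $\lambda=0$, the terms (4.1) make $\bar h_2$ and $\bar h_3$ heavy. The charge $Z'_{\rm II}$ forbids masses for $H_{34}$ and $H_{33}$. The massless charged spectrum is therefore the MSSM plus one $\mathbf 5+\overline{\mathbf 5}$.

For $\lambda>0$, every mass term of $H_{34}$ contains $H_{31}$ or $H_{37}$. Consider the minor with rows $\bar h_2,\bar h_3,H_{34}$ and columns $h_1,h_2,H_{41}$. It is proportional to $\langle\Phi_{12}H_{38}H_{31}\rangle$, up to relative corrections suppressed by powers of $v/M$, so it is non–zero. Exactly one Higgs pair stays massless. The last term of (4.1) makes the triplets massive. This proves (II).

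## 5 Phenomenological characteristics

The charges of the light states are

| | $(Q,u^c,e^c)_{1,2,3}$ | $(d^c,L)_{1,2,3}$ | $H_u$ | $H_d$ | extra $\mathbf 5,\overline{\mathbf 5}$ |
|---|---|---|---|---|---|
| $\frac52Z'_{\rm I}$ | $1,-4,1$ | $2,2,2$ | $-2$ | $2$ | none |
| $9Z'_{\rm II}$ | $-4,5,5$ | $-6,3,3$ | $8$ | $-8$ | $-10,-8$ |

Neither generator lies in $SO(10)$ or $E_6$. Both allow the cubic top coupling. Unlike in [1], the Higgs doublets are charged, so there is $Z$–$Z'$ mixing of order $M_Z^2/M_{Z'}^2$.

The extra pair in (II) is required by anomaly cancellation. The three generations contribute $3(-4+5+5)+(-6+3+3)=18$ to the $SU(3)^2\times 9Z'_{\rm II}$ anomaly, and the pair contributes $-18$. Its doublets have mass of order $M_{Z'}$, and its triplets of order $M_{Z'}v^2/M^2$.

We can repeat the kaon estimate of [1] for (II). As there, quark mixing is put in by hand, and we take it to be of CKM size. The $s$–$d$ coupling now arises only through mixing with the heavy generation [15].

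For a generator of unit norm, the coupling used in [1] is $(5/2)\sin\theta_C\cos\theta_C/\sqrt{78}\approx0.06$. The generator (4.6) has norm $8/3$ and a charge difference of 1 between generations, so the corresponding coupling is $\frac38|V_{td}V_{ts}|\approx1.3\times10^{-4}$. The bound from $\Delta M_K$ is thus weaker by a factor of about 500. The limits that then matter come from $B$ mixing, $\epsilon_K$, and direct searches for the $Z'$ and the triplets. We have not evaluated them.

Neither vacuum has realistic fermion masses while its $Z'$ is light. Both generators forbid the bottom coupling of the $b_1$ generation. More generally, with one Higgs pair an unbroken symmetry that distinguishes the quark doublets forces some mixing angles to vanish [14]. This applies equally to the $Z'$ of ref. [1]. In (II) the universal $U_\chi$ also remains to be broken at a lower scale.

## 6 Discussion

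The family pattern anticipated in [1] does occur in exact vacua of $Z_2\times Z_2$ free fermionic models. Result (I) shows that a $Z'$ with two equal generations is compatible with the minimal spectrum. Result (II) shows that the distinguished generation can be the heavy one, and it realizes the breaking of the $Z'$ along an exact flat direction, where [1] had to assume it.

Both proofs rest on gauge charges that are non–negative on all the VEVs. Such charges reduce flatness at all orders to a short list of cases. They remain effective when $F$–terms must cancel between different monomials, as in (4.4) and (4.5).

It remains open whether one exact vacuum can have the minimal spectrum together with an unbroken $Z'$ that singles out the top generation. Our results also do not show that such a $Z'$ is special to the $Z_2\times Z_2$ orbifold.

## A Quantum numbers of the massless fields

**Table 1: the model of Section 3.**

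*Generations.* The $\mathbf{16}$ from $B_j$ has $q_j=2$. In the first, $q_4=2$ for $Q,L$ and $q_4=-2$ for the rest. In the second, $q_5=2$ for $Q,u^c,e^c$ and $q_5=-2$ for $d^c,L,N^c$. The third has the same pattern in $q_6$. Each $N^c$ has $k=2$.

*Untwisted fields.* The doublets $h,\bar h$ have $q_1=4,-4$. The fields $\Phi_{1,2,3}$ are neutral. The following singlets occur together with their conjugates.

| field | charges | category |
|---|---|---|
| $\Phi_{23}$ | $q_2=q_3=4$ | 1 |
| $\Phi_4,\ \Phi_4'$ | $q_4=4$ | 2, 3 |
| $\Phi_5,\ \Phi_5'$ | $q_5=4$ | 1, 3 |
| $\Phi_6,\ \Phi_6'$ | $q_6=4$ | 1, 2 |

Their cubic couplings are $\Phi_{r-3}(\Phi_r\bar\Phi_r'+\bar\Phi_r\Phi_r')$ for $r=4,5,6$.

*Twisted states with $Y=k=0$.* We write $\mathbf 3$, $\mathbf 2$, $\mathbf 2'$ for the fundamentals of $SU(3)_H$, $SU(2)_H$, $SU(2)'_H$. Each of $V_1,V_2,V_3$ consists of two singlets with $(q_7,q_H)=\pm(2,6)$, one $\mathbf 3+\bar{\mathbf 3}$, two $\mathbf 2$'s and two $\mathbf 2'$'s. The doublets have $j=0$.

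| | sector | $(q_1,q_2,q_3)$ | other charges |
|---|---|---|---|
| $V_1$ | $B_1+2\gamma\,(+\zeta)$ | $(0,2,2)$ | $q_4=\pm2$ |
| $V_2$ | $B_2+2\gamma\,(+\zeta)$ | $(2,0,2)$ | $q_5=-2$ on singlets and $\mathbf 2$; $+2$ otherwise |
| $V_3$ | $B_3+2\gamma\,(+\zeta)$ | $(2,2,0)$ | $q_6=-2$ on singlets and $\mathbf 2'$; $+2$ otherwise |
| $V_4$ | $B_1+\beta+2\gamma$ | $(0,0,0)$ | $q_{4,5,6}=\pm2$ |

The set $V_4$ consists of four singlets with $(q_7,q_H)=\pm(-2,6)$ and two copies of $\mathbf 3+\bar{\mathbf 3}$.

*Twisted states with $Y=0$ and $k=\pm1$.* For each $k$, row $r$ contains one doublet $D_r^k$ with $(q_7,q_H)=-k(1,3)$. With $\zeta$ added to the sector, it contains two singlets $G_r^k$ with $(q_7,q_H)=k(1,3)$. Rows 1 and 2 also have $q_4=\pm2$.

| $r$ | sector | $(q_1,q_2,q_3)$ | $G$: $(q_5,q_6)$ | $G$: $(q_8,q_9)$ | $D$: rep, $(q_5,q_6)$ |
|---|---|---|---|---|---|
| 1 | $B_1-k\gamma$ | $k(-1,-1,1)$ | $(2,0)$ | $\pm(2,2)$ | $\mathbf 2$, $(2,0)$ |
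| 2 | $B_1+\beta-k\gamma$ | $k(-1,1,-1)$ | $(0,2)$ | $\pm(2,-2)$ | $\mathbf 2'$, $(0,2)$ |
| 3 | $B_3-k\gamma$ | $k(1,-1,-1)$ | $(2,2k)$ | $\pm(2,2)$ | $\mathbf 2$, $(2,-2k)$ |
| 4 | $B_2+\beta-k\gamma$ | $k(1,-1,-1)$ | $(2k,2)$ | $\pm(2,-2)$ | $\mathbf 2'$, $(-2k,2)$ |

*Fractionally charged states.* Each of the sectors $B_{2,3}+\alpha+2\gamma+\zeta$ gives two $SU(2)_L$ doublets with $Y=0$, $q_4=-2$, and four singlets with $Y=\pm\frac12$, $q_4=2$. Each of $B_2+\alpha+\beta\pm\gamma$ and $B_3+\alpha\pm\gamma$, with both signs taken together, gives four singlets with $Y=\pm\frac12$, $q_4=\pm2$.

**Table 2: FNY non–Abelian singlets with $Y=U_\chi=0$.**

The spectrum is that of refs. [3,5]. We rederived these entries in the unrotated basis and matched the labels to the couplings and flat directions in [4,6,8]. Every listed field has $(q_C,q_L,q_7,q_H)=k(3,-2,-1,3)$ and $q_9=0$. Upper signs refer to the first field of a row.

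| field | category | $(q_1,q_2,q_3)$ | $(q_5,q_6)$ | $q_8$ | $k$ | $(P,R)$ |
|---|---|---|---|---|---|---|
| $\Phi_{12}$ | 3 | $(4,4,0)$ | $(0,0)$ | 0 | 0 | $(0,4)$ |
| $\Phi_{13}$ | 2 | $(4,0,-4)$ | $(0,0)$ | 0 | 0 | $(0,4)$ |
| $\Phi_{23}$ | 1 | $(0,4,4)$ | $(0,0)$ | 0 | 0 | $(0,0)$ |
| $\Phi_{56},\Phi'_{56}$ | 1 | $(0,0,0)$ | $(4,\pm4)$ | 0 | 0 | $(0,0)$ |
| $H_{15},H_{17}$ | 1 | $(1,1,-1)$ | $(\mp2,2)$ | 2 | 1 | $(0,1)$ |
| $H_{16},H_{18}$ | 1 | $(-1,-1,1)$ | $(\mp2,2)$ | −2 | −1 | $(0,-1)$ |
| $H_{19},H_{21}$ | 1 | $(1,1,-1)$ | $(2,\mp2)$ | −2 | 1 | $(1,2)$ |
| $H_{20},H_{22}$ | 1 | $(-1,-1,1)$ | $(2,\mp2)$ | 2 | −1 | $(-1,-2)$ |
| $H_{29}$ | 2 | $(3,-1,-1)$ | $(0,2)$ | 2 | 1 | $(0,3)$ |
| $H_{30}$ | 2 | $(1,1,-3)$ | $(0,-2)$ | −2 | −1 | $(0,1)$ |
| $H_{31}$ | 2 | $(1,-3,1)$ | $(0,2)$ | −2 | −1 | $(0,1)$ |
| $H_{36}$ | 3 | $(-3,-1,-1)$ | $(2,0)$ | 2 | −1 | $(-1,-4)$ |
| $H_{37}$ | 3 | $(-1,-3,1)$ | $(-2,0)$ | −2 | 1 | $(1,0)$ |
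| $H_{38}$ | 3 | $(-1,1,-3)$ | $(2,0)$ | −2 | 1 | $(1,0)$ |

The list is completed by $\Phi_{1,2,3}$, $\Phi_4$, $\Phi_4'$ and the conjugates of the charged untwisted fields. The fields $H_{15},\dots,H_{22}$ also have $q_4=\pm2$. The other hypercharge neutral singlets ($N^c_j$, $H_{32}$, $H_{39}$ and eight $V$'s) have $|U_\chi|=5$ or $10$.

The generations $b_1,b_2,b_3$ have $q_1=-2$, $q_2=-2$, $q_3=2$, respectively. The doublets $h_1,h_2,h_3$ have $q_1=-4$, $q_2=4$, $q_3=-4$, and the $\bar h_j$ are their conjugates. The charges $(q_1,q_2,q_3;q_5,q_6;q_7,q_H,q_8)$ of the remaining states are

- $H_{33},H_{34}$: $(-1,-1,-1;\,0,-2;\,-1,3,2)$, with $U_C-U_L=\frac14$;
- $H_{40},H_{41}$: $(1,-1,-1;\,-2,0;\,1,-3,2)$, with $U_C-U_L=-\frac14$.
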